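\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{overview*}{Overview}

\begin{document}

\title{Flat bundles, positive scalar curvature, and band width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Guo, Xie and Yu on the vanishing of the maximal higher index. The first concerns the scale at which the quantitative index vanishes under positive scalar curvature. The second, which is our main concern, bounds the width of a band over a closed spin manifold $M$ with non-zero index. We obtain this bound, with the optimal constant, by comparing two flat bundles on the closed manifold $M\times S^1$. The argument needs no partitioned manifold or Callias index theorem, no boundary value problem, and no analysis on a non-compact manifold.
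\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and motivation}
\label{sec intro}

The Dirac operator of a closed spin manifold with fundamental group $\Gamma$ has a \emph{higher index} in the $K$-theory of $C^*_{\max}(\Gamma)$. Rosenberg \cite{Rosenberg} showed, by extending the argument of Lichnerowicz \cite{Lichnerowicz}, that this index obstructs positive scalar curvature. Guo, Xie and Yu \cite{GXY} proved two refinements of this obstruction, each of which turns a lower bound on the scalar curvature into a length scale. We give simpler proofs of both.

The first refinement concerns the \emph{quantitative higher index}, which records the propagation of an index representative. Its definition is recalled in section \ref{sec quantitative}.

\begin{theorem}[{\cite[Theorem 1.1]{GXY}}]
\label{thm main}
For each $0<\varepsilon<\frac1{20}$ there is a constant $\omega_0$, depending only on $\varepsilon$, with the following property. If $M$ is a Riemannian spin manifold with fundamental group $\Gamma$ and scalar curvature $\kappa\geq c>0$, then the Dirac operator on its universal cover satisfies
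\[
\Ind^{\varepsilon,r,N}_{\Gamma,\max}(D_{\widetilde M})=0\in K_*^{\varepsilon,r,N}\big(C^*_{\max}(\widetilde M)^\Gamma\big)
\]
for all $r\geq\omega_0/\sqrt c$ and $N\geq7$.
\end{theorem}

As in \cite{GXY}, we prove this by rescaling a normalizing function. Here the simplification is modest: both parities are handled together, an exact identity replaces the perturbation lemma of quantitative $K$-theory, and $\omega_0$ is explicit.

The second refinement is considerably harder. It addresses a conjecture of Gromov \cite[11.12, Conjecture C]{Gromov}. A \emph{band over $M$} is a Riemannian manifold $V$ diffeomorphic to $M\times[-1,1]$. Its \emph{width} is the distance between $\partial_-V=M\times\{-1\}$ and $\partial_+V=M\times\{1\}$.

\begin{conjecture}
Suppose that a closed manifold $M$ of dimension $n-1\geq5$ carries no metric of positive scalar curvature. Then a band over $M$ with scalar curvature at least $\sigma>0$ has width at most $2\pi\sqrt{\frac{n-1}{n\sigma}}$.
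\end{conjecture}

Gromov observed that this bound cannot be lowered. We prove:

\begin{theorem}
\label{thm main 2}
Let $M$ be a closed spin $(n-1)$-manifold and $\Gamma=\pi_1(M)$. If some band $V$ over $M$ has scalar curvature $\kappa\geq\sigma>0$ and width
\[
L>2\pi\sqrt{\frac{n-1}{n\sigma}},
\]
then $\Ind_{\Gamma,\max}(D_{\widetilde M})=0\in K_{n-1}(C^*_{\max}(\Gamma))$.
\end{theorem}

This contains \cite[Theorem 1.3]{GXY}, which has $190\pi$ for even $n$, and $328\pi$ for odd $n$, in place of $2\pi$. The first bound of this kind in terms of the higher index is due to Zeidler \cite{Zeidler1}, and the constant $2\pi$ is due to Cecchini \cite{Cecchini}. The shortest earlier proof that we know is Zeidler's \cite[section 3]{Zeidler2}. It also treats the real index and the borderline width, which we do not consider.

All of these proofs define an index on a non-compact manifold and then identify it with the index of a hypersurface. In \cite{GXY} this is done by Roe's partitioned manifold index theorem. In \cite{Zeidler2} it is done by a Callias-type index theorem over a $C^*$-algebra, taken from \cite[Appendix A]{Zeidler1} and \cite[section 6]{Cecchini}. That theorem requires self-adjointness and Fredholm theory on a non-compact manifold, a reduction to the product case, and a product computation on $M\times\R$. Later approaches use boundary value problems \cite{CZ}, a quantitative relative index theorem \cite{Xie}, deformation to a Bott--Dirac operator \cite{WXY}, the spectral flow of Callias operators \cite{Shi}, or a quantitative partitioned index theorem \cite{HW}.

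We keep the curvature estimate of Cecchini and Zeidler and dispense with the index theorem. Of its three ingredients only a product computation remains, and this is now the classical one for a closed manifold times a circle. We place $V$ inside $M\times S^1$ and twist the Dirac operator by all flat line bundles on the circle at once. Each of these is trivial away from the middle of the band. A potential that vanishes in the middle therefore couples the twisted operator to the untwisted one, with an estimate that does not involve the holonomy. If the band is wide, the coupled operator is invertible. Since the manifold is closed, the potential does not affect the index, so the twisted and untwisted indices agree. Their difference is the index of $M$ times a Bott generator.

\begin{remark}
The ingredients have the following sources. Comparing two bundles that agree outside a compact set goes back to Gromov and Lawson \cite{GL}. Coupling them by a potential is the mechanism behind \cite{Zhang} and the long neck principle \cite{Cecchini,CZ}, and Lemma \ref{lem comparison} is its simplest case. The tangent potential and the use of Friedrich's inequality \cite{Friedrich} follow \cite{Zeidler2}. Families of flat line bundles were used by Lusztig \cite{Lusztig}, and spectral flow was applied to eigenvalue bounds by Vafa and Witten \cite{VW}. Passing from $M$ to $M\times S^1$ is a standard device for the higher index; see for example \cite{HPS}. What appears to be new is the reduction of the band width theorem to a comparison of two flat bundles on one closed manifold.
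\end{remark}

\begin{overview*}
Section \ref{sec prelim} states the standard facts that we use. Section \ref{sec quantitative} recalls the quantitative higher index, and section \ref{sec main theorem} proves Theorem \ref{thm main}. Theorem \ref{thm main 2} is proved in section \ref{sec band width}, which depends only on section \ref{sec prelim}.
\end{overview*}

\section{Preliminaries}
\label{sec prelim}

\subsection{Notation}
\label{subsec notation}
We write $\kappa$ for scalar curvature, $S$ for the complex spinor bundle, and $\cl(\xi)$ for Clifford multiplication, so that $\cl(\xi)^*=-\cl(\xi)$ and $\cl(\xi)^2=-|\xi|^2$. The unit circle in $\mathbb C$ is denoted by $\T$, and its coordinate function by $z\in C(\T)$.

Let $T$ be a regular self-adjoint operator on a Hilbert module over a $C^*$-algebra $A$, and let $\delta>0$. We write $T^2\geq\delta$ if $\langle Ts,Ts\rangle\geq\delta\langle s,s\rangle$ in $A$ for all $s$ in a core. The spectrum of $T$ then avoids $(-\sqrt\delta,\sqrt\delta)$, as one sees by applying the inequality to the range of $\varphi(T)$ for $\varphi$ compactly supported in that interval.

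\subsection{The index on a closed manifold}
Let $X$ be a closed Riemannian spin $n$-manifold and $A$ a unital $C^*$-algebra. A \emph{flat $A$-bundle} $E\to X$ is a bundle of Hilbert $A$-modules with fiber $A$ and locally constant unitary transition functions. The twisted Dirac operator $D_E$ acts on the Hilbert $A$-module $L^2(X,S\otimes E)$ and satisfies the Lichnerowicz formula
\begin{equation}
\label{eq Lichnerowicz}
D_E^2=\nabla^*\nabla+\frac\kappa4.
\end{equation}
We use three classical facts. None of them involves curvature, hypersurfaces or boundaries.

\begin{enumerate}[(I)]
\item \emph{The index} \cite{MF,Rosenberg}; see also \cite{HPS}. Let $B$ be a symmetric $A$-linear operator of Dirac type on $X$, odd with respect to a grading if $n$ is even. Its closure is regular and self-adjoint and has an index $\Ind(B)\in K_n(A)$. The index is additive, does not depend on the terms of order zero, and vanishes if $B$ is invertible. It changes sign if $B$ is replaced by $-B$ and the grading, if any, is reversed. The class $\Ind(D_E)$ does not depend on the metric.

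\item \emph{Products} \cite{BJ}, \cite[section 18.9]{Blackadar}. If $E$ and $E'$ are flat bundles over two closed spin manifolds, then
\[
\Ind(D_{E\boxtimes E'})=\Ind(D_E)\times\Ind(D_{E'}).
\]
Indeed, for a product metric the operator on the left is the graded sum of the two on the right, and this sum represents the exterior product.

\item \emph{Bott periodicity} \cite[sections 8, 9]{Blackadar}, \cite[section 7]{APS}. The index in $K_1(C(\T))\cong\Z$ of a loop of self-adjoint elliptic operators is its spectral flow. If $\beta$ generates $K_1(C(\T))$, then
\[
K_j(A)\to K_{j+1}(A\otimes C(\T)),\qquad x\mapsto x\times\beta,
\]
is injective: it is the suspension isomorphism onto the direct summand $K_{j+1}(A\otimes C_0(\T\setminus\{1\}))$.
\end{enumerate}

For a closed spin manifold $M$ with fundamental group $\Gamma$, let $\mathcal L=\widetilde M\times_\Gamma C^*_{\max}(\Gamma)$ be the Mishchenko bundle. The module $L^2(M,S\otimes\mathcal L)$ is a completion of $C_c^\infty(\widetilde M,S)$, on which $D_{\mathcal L}$ acts as $D_{\widetilde M}$. Its compact operators form the maximal equivariant Roe algebra $C^*_{\max}(\widetilde M)^\Gamma$. This is the usual Morita equivalence by which the maximal higher index is regarded as a class in $K_*(C^*_{\max}(\Gamma))$, and under it
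\[
\Ind_{\Gamma,\max}(D_{\widetilde M})=\Ind(D_{\mathcal L}).
\]

\section{Quantitative K-theory and higher index}
\label{sec quantitative}

This section contains only the definitions needed to read Theorem \ref{thm main}, which come from \cite{Chung} and \cite[section 3]{GXY}. Put $\mathcal A=C^*_{\max}(\widetilde M)^\Gamma$ and $D=D_{\widetilde M}$. Functions of $D$ are formed as in \cite{GXYL}. There $D$ is a regular self-adjoint Hilbert module operator, with a core consisting of invariant operators $T$ of finite propagation with uniformly smooth kernels, and $\langle T,T'\rangle=T^*T'$. For non-compact $M$, the bounded geometry hypotheses under which \cite{GXYL} constructs $\mathcal A$ and this calculus are understood, as they are in \cite{GXY}.

\subsection{Quantitative K-theory}
Let $x$ be a matrix over the unitization $\mathcal A^+$ with propagation at most $r$ and norm at most $N$. It is called
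\begin{itemize}
\item an \emph{$(\varepsilon,r,N)$-quasiidempotent} if $\|x^2-x\|<\varepsilon$ and $\|1-x\|\leq N$;
\item an \emph{$(\varepsilon,r,N)$-quasiinvertible} if $\|xy-1\|<\varepsilon$ and $\|yx-1\|<\varepsilon$ for some $y$ with propagation at most $r$ and norm at most $N$.
\end{itemize}
Such elements define classes in $K_0^{\varepsilon,r,N}$ and $K_1^{\varepsilon,r,N}$ respectively. We need only that the class is constant along a continuous path of such elements, and that $[1]=0$ in $K_1^{\varepsilon,r,N}$.

\subsection{The quantitative higher index}
Consider the polynomial
\[
g(x)=\sum_{j=0}^m\frac{(2\pi ix)^j}{j!}-x^2\sum_{j=1}^m\frac{(2\pi i)^j}{j!},
\]
where $m$ is minimal subject to $|g(x)g(-x)-1|<\varepsilon$ and $|g(x)-e^{2\pi ix}|<1$ on $[-2,2]$. It is non-constant, depends only on $\varepsilon$, and satisfies $g(0)=g(1)=1$. Put $k=5$ if $\dim M$ is even, and $k=\deg g$ if $\dim M$ is odd.

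Let $\chi\colon\R\to[-1,1]$ be a continuous odd function that tends to $1$ at $+\infty$ and has $\supp\widehat\chi\subseteq[-\frac rk,\frac rk]$. Then $G=\chi(D)$ has propagation at most $r/k$, and $1-G^2\in\mathcal A$. Any such $\chi$ may be used in the following definitions.

If $\dim M$ is odd, then $\Ind^{\varepsilon,r,N}_{\Gamma,\max}(D)=\big[g\big(\frac{G+1}2\big)\big]$.

If $\dim M$ is even, write $G=\begin{psmallmatrix}0&G^-\\G^+&0\end{psmallmatrix}$ and $1-G^2=\begin{psmallmatrix}Q_+&0\\0&Q_-\end{psmallmatrix}$. Then $\Ind^{\varepsilon,r,N}_{\Gamma,\max}(D)=[p]-[e]$, where $p$ and $e$ are the idempotents
\begin{equation}
\label{eq p}
p=\begin{pmatrix}Q_+^2&G^-Q_-\\G^+(1+Q_+)Q_+&1-Q_-^2\end{pmatrix},
\qquad
e=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\end{equation}

\section{Proof of Theorem \ref{thm main}}
\label{sec main theorem}

\begin{proof}
Let $(e_j)$ be an invariant Borel orthonormal frame on $\widetilde M$. For $T$ in the core, the Lichnerowicz formula gives
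\[
(DT)^*(DT)-\tfrac c4T^*T=\sum_j(\nabla_{e_j}T)^*(\nabla_{e_j}T)+\tfrac14\big(\sqrt{\kappa-c}\,T\big)^*\big(\sqrt{\kappa-c}\,T\big).
\]
This is a sum of squares in the algebraic Roe algebra, so it is positive in the maximal completion. Hence $D^2\geq c/4$.

Consider the integrated Fej\'er kernel
\[
h(x)=\frac2\pi\int_0^x\frac{1-\cos y}{y^2}\,dy.
\]
It is odd, increases to $1$, and has Fourier transform supported in $[-1,1]$. Bounding the integrand by $2/y^2$ gives $1-h(x)^2\leq2(1-|h(x)|)\leq\frac8{\pi|x|}$. We may therefore take $G=h(rD/k)$, and the spectral gap yields
\[
\|1-G^2\|\leq\frac{16k}{\pi r\sqrt c}<\frac{6k}{r\sqrt c}.
\]

Put $a=p-e$ in the even case and $a=g\big(\frac{G+1}2\big)-1$ in the odd case. Then $a$ has propagation at most $r$, and
\[
\|a\|\leq K\|1-G^2\|
\]
for some $K>0$ depending only on $\varepsilon$ and the parity. Indeed, \eqref{eq p} gives $K=3$ in the even case, and in the odd case the polynomial $g\big(\frac{y+1}2\big)-1$ is divisible by $1-y^2$. Let $\omega_0$ be the larger of the two values of $6kK/\sqrt\varepsilon$. Then $\|a\|^2<\varepsilon$ whenever $r\geq\omega_0/\sqrt c$.

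In the even case $e$ and $e+a$ are idempotents, so $ea+ae=a-a^2$. Thus for $0\leq t\leq1$ we have, in the even and odd cases respectively,
\[
(e+ta)^2-(e+ta)=(t^2-t)a^2,\qquad(1\pm ta)(1\mp ta)-1=-t^2a^2.
\]
The right-hand sides have norm less than $\varepsilon$, while $e+ta$, $1-e-ta$ and $1\pm ta$ have norm at most $2\leq N$. So $e+ta$ is a path of $(\varepsilon,r,N)$-quasiidempotents from $e$ to $p$, and $1+ta$ is a path of $(\varepsilon,r,N)$-quasiinvertibles from $1$ to $g\big(\frac{G+1}2\big)$. In either case the index is zero.
\end{proof}

\section{Gromov's band width conjecture}
\label{sec band width}

\subsection{Comparing two flat bundles}
The following lemma contains all the analysis needed for Theorem \ref{thm main 2}.

\begin{lemma}
\label{lem comparison}
Let $E$ and $F$ be flat $A$-bundles over a closed Riemannian spin manifold $X$ of dimension $n\geq2$. Suppose that $f\colon X\to\R$ is a smooth function with
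\begin{equation}
\label{eq positivity}
\frac{n\kappa}{4(n-1)}+f^2-|df|>0\quad\text{on }X,
\end{equation}
and that there is a parallel unitary isomorphism $U\colon E\to F$ over a neighborhood of $\supp f$. Then $\Ind(D_E)=\Ind(D_F)$.
\end{lemma}

\begin{proof}
Extend $fU$ by zero to a smooth bundle map on $X$, and consider
\[
B=\begin{pmatrix}D_E&fU^*\\fU&-D_F\end{pmatrix}
\quad\text{on }(S\otimes E)\oplus(S\otimes F).
\]
If $n$ is even, give the second summand the opposite grading, so that $B$ is odd. By (I), $\Ind(B)=\Ind(D_E)-\Ind(D_F)$, and it suffices to show that $B$ is invertible.

Write $D=D_E\oplus D_F$. Since $U$ is parallel, $D_FfU-fUD_E=\cl(df)U$, and so
\[
B^2=D^2+f^2+R,\qquad R=\begin{pmatrix}0&\cl(df)U^*\\-\cl(df)U&0\end{pmatrix}.
\]
The endomorphism $R$ is self-adjoint and $R^2=|df|^2$. Hence $R\geq-|df|$ in each fiber.

To bound $D^2$ we recall Friedrich's argument. For a smooth section $s$ and an orthonormal frame $(e_j)$ at a point, put $v_j=\cl(e_j)\nabla_{e_j}s$. Then $Ds=\sum_jv_j$, and at that point
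\[
n\sum_j\langle\nabla_{e_j}s,\nabla_{e_j}s\rangle-\langle Ds,Ds\rangle=\sum_{i<j}\langle v_i-v_j,v_i-v_j\rangle\geq0.
\]
Integrating and using \eqref{eq Lichnerowicz} gives $\langle Ds,Ds\rangle\geq\frac1n\langle Ds,Ds\rangle+\frac14\langle\kappa s,s\rangle$, whatever the sign of $\kappa$. Therefore
\[
\langle Bs,Bs\rangle\geq\Big\langle\Big(\frac{n\kappa}{4(n-1)}+f^2-|df|\Big)s,\,s\Big\rangle.
\]
By \eqref{eq positivity} and compactness, $B^2\geq\delta$ for some $\delta>0$. Thus $B$ is invertible.
\end{proof}

\subsection{Vanishing of the index}

\begin{proof}[Proof of Theorem \ref{thm main 2}]
Since $\sigma>0$, we have $n\geq2$. Put
\[
\lambda=\sqrt{\frac{n\sigma}{4(n-1)}},
\]
so that the hypothesis on the width reads $\lambda L>\pi$. Let $S^1=\R/4\Z$, with the periodic spin structure. Regard $V=M\times[-1,1]$ as a subset of $X=M\times S^1$, and extend its metric to $X$ in any way. Define the middle of the band by
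\[
\Sigma=\{x\in V\colon\dist_V(x,\partial_-V)=L/2\}.
\]
This is a compact subset of the interior of $V$, and it need not be smooth. A path from $\Sigma$ has length at least $L/2$ when it first meets $\partial V$, so $\dist_X(\Sigma,X\setminus V)\geq L/2$.

\medskip
\noindent\textbf{The bundles.}
Let $P_0$ be the trivial flat $C(\T)$-bundle over $S^1$. Let $P$ be the one with holonomy $z$, whose sections are the functions $u\colon\R\to C(\T)$ with $u(\theta+4)=zu(\theta)$. The operator $D_P=-i\frac d{d\theta}$ is a loop of operators parametrized by $\T$. At $z=e^{2\pi i\tau}$ its spectrum consists of the simple eigenvalues $\frac\pi2(j+\tau)$, $j\in\Z$. Exactly one of them crosses zero as $\tau$ runs from $-\frac12$ to $\frac12$. By (III), $\beta=\Ind(D_P)$ generates $K_1(C(\T))$, while the constant loop $D_{P_0}$ has index zero.

Put $E=\mathcal L\boxtimes P_0$ and $F=\mathcal L\boxtimes P$. These are flat bundles over $X$ with fiber $C^*_{\max}(\Gamma)\otimes C(\T)$. By (II),
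\begin{equation}
\label{eq indices}
\Ind(D_E)=0,\qquad\Ind(D_F)=\Ind(D_{\mathcal L})\times\beta.
\end{equation}

On $(M\times[-1,3])\setminus\Sigma$, define
\[
u(x)=\begin{cases}
1&\text{if $x\in V$ and $\dist_V(x,\partial_-V)<L/2$},\\
z&\text{otherwise}.
\end{cases}
\]
This function is locally constant, and $u(y,3)=zu(y,-1)$ for all $y\in M$. Multiplication by $u$ is therefore a parallel unitary isomorphism $U\colon E\to F$ over $X\setminus\Sigma$.

\medskip
\noindent\textbf{The potential.}
Since $\lambda L/2>\pi/2$, there is a smooth function $\rho\colon X\to[0,\frac\pi2]$ such that
\[
\rho=0\ \text{ near }\Sigma,\qquad\rho=\tfrac\pi2\ \text{ on }X\setminus V,\qquad|d\rho|\leq\lambda.
\]
To construct it, choose $\eta>0$ with $\lambda(\frac L2-2\eta)>\frac\pi2$. Approximate $\dist_X(\cdot,\Sigma)$, with error less than $\eta$, by a smooth $1$-Lipschitz function. Then compose with a smooth function of slope at most $\lambda$ that increases from $0$ to $\frac\pi2$ on $[\eta,\frac L2-\eta]$ and is constant on either side.

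For $0<t<1$, put
\[
f=\lambda\tan(t\rho).
\]
Then $f$ is smooth, $\supp f\subseteq X\setminus\Sigma$, and $|df|\leq t(\lambda^2+f^2)$. On $V$ this gives
\[
\frac{n\kappa}{4(n-1)}+f^2-|df|\geq(1-t)(\lambda^2+f^2)>0.
\]
On $X\setminus V$ the function $f$ is the constant $\lambda\tan(t\pi/2)$, which tends to infinity as $t\to1$. Since $\kappa$ is bounded, \eqref{eq positivity} holds on all of $X$ when $t$ is close to $1$.

Lemma \ref{lem comparison} and \eqref{eq indices} now give $\Ind(D_{\mathcal L})\times\beta=0$. By (III), we conclude that $\Ind_{\Gamma,\max}(D_{\widetilde M})=\Ind(D_{\mathcal L})=0$.
\end{proof}

\begin{remark}
The extension to proper bands noted in \cite[Remark 1.4]{GXY} follows if one also uses the bordism invariance of the index. Let $V$ be a compact spin manifold with $\partial V=\partial_-V\sqcup\partial_+V$, whose curvature and width are as in Theorem \ref{thm main 2}, and let $W$ be a flat $A$-bundle on $V$. Let $X$ be the double of $V$, let $q\colon X\to V$ be the folding map, and let $\theta\colon X\to S^1$ be the collapse map of a bicollar of $\partial_-V$. The same choice of $U$ and $f$ shows that $q^*W\otimes\theta^*P$ and $q^*W\otimes\theta^*P_0$ give equal indices.

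The difference of these indices depends only on the class of $(X,q,\theta)$ in
\[
\Omega^{\mathrm{spin}}_n(V\times S^1)\cong\Omega^{\mathrm{spin}}_n(V)\oplus\Omega^{\mathrm{spin}}_{n-1}(V),
\]
and it vanishes on the first summand, where $\theta$ is constant. The second component is represented by a regular fiber of $\theta$, namely $\partial_-V$. The difference may therefore be computed on $\partial_-V\times S^1$, where it is $\pm\Ind(D_{W|\partial_-V})\times\beta$. Hence $\Ind(D_{W|\partial_-V})=0$.
\end{remark}

\end{document}
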